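# The Lightest Finite Energy Solutions in Three-Dimensional Heterotic String Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimal energies of supersymmetric solitons of heterotic string theory on a seven-torus, allowing all 192 scalars to vary with arbitrary monodromies in $O(8,24;\mathbb Z)$. Every static supersymmetric solution on a plane with finitely many cores has finite energy, which we compute. Solutions with regular cores fall into four classes, whose lowest energies are exactly $\pi/33$, $2\pi/21$, $19\pi/105$ and $4\pi/15$ in units $8\pi G_N=1$. For solutions preserving half of the supersymmetry we obtain the whole energy spectrum, apart from two undecided denominators.

## 1. Introduction

Heterotic string theory on a seven-torus is described at low energies by a three-dimensional supergravity with duality group $O(8,24;\mathbb Z)$ [3]. Its static solitons are particles around which the scalars undergo duality transformations. As for stringy cosmic strings [4], these identifications are what allows the energy to be finite. Bourdeau and Cardoso [1] applied this idea to the solutions of [2], which are labelled by $n=1,2,3,4$. They expressed all fields through one holomorphic function $\hat f$, fixed it by $j(\hat f)=z$, and found $E=n\pi/6$ or $E=2n\pi/6$.

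Later work has gone in two directions. The Killing spinor equations were analysed locally in [5], and for maximal supergravity in [6], where the questions of integral monodromies and global solutions were left open. Global solutions were studied for $SL(2,\mathbb Z)$ in [7], where it was shown that Killing spinors tie deficit angles to monodromies. Solutions with two or three complex moduli were obtained from genus-two and K3 fibrations in [8]. As far as we know, the possible energies for the full duality group have not been determined.

Here we make no ansatz for the scalars. They vary over a plane with finitely many singular points, which we call cores. We denote by $E$ the energy of the scalars and by $M$ the total mass, that is, the deficit angle at infinity. The integer $n$ of [1] extends to all supersymmetric solutions: $8-2n$ is the number of $SO(8)$ directions that stay fixed.

A core is *regular* if it carries neither a conical deficit nor an R-symmetry rotation, as is the case for the core of a stringy cosmic string. If all cores are regular, then $M=E$. We also allow *admissible* cores, whose deficit is at least the sum of their R-symmetry angles. Precise definitions are given in section 4. Our results are the following.

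**(A)** Every supersymmetric solution has finite energy, given by formula (4.3).

**(B)** Every supersymmetric solution with admissible cores satisfies $M\ge E_n$, with $E_n$ as below. For each $n$, equality is attained by a solution with regular cores.

| $n$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| real supercharges | 8 | 4 | 2 | 2 |
| lowest energy in [1] | $\pi/6$ | $\pi/3$ | $\pi/2$ | $2\pi/3$ |
| $E_n$ | $\pi/33$ | $2\pi/21$ | $19\pi/105$ | $4\pi/15$ |

**(C)** For any solution with eight supercharges, whatever its cores, $M/2\pi$ is a fraction whose reduced denominator $N$ satisfies $\varphi(N)\le22$ and $N\neq60$. Here $\varphi$ is Euler's function. Conversely, each of the 432 fractions in $(0,1]$ with $\varphi(N)\le 20$ and $N\ne60$ is realised by a solution with regular cores.

Statement (C) leaves only $N=23$ and $N=46$ undecided.

Several ingredients are known. The asymptotic analysis is Schmid's [9], and the relation between curvature integrals and degrees of Hodge bundles is standard [10]. The K3 pencils we use are of the hypergeometric type studied in [13]. The 432 fractions have as denominators the orders of purely non-symplectic K3 automorphisms [14], and our lattice argument adapts the gluing methods of [15]. What we add is the bound on the mass, its optimisation over $O(8,24;\mathbb Z)$, and the solutions showing that it is sharp.

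In section 2 we recall the effective action, and in section 3 we solve the Killing spinor equations. In section 4 we prove (A) and bound the mass by the monodromy at infinity. Section 5 treats $n=1$ and proves (C). Section 6 completes the proof of (B). We give an eleven-dimensional interpretation in section 7 and conclude in section 8.

As in [1], we work in the two-derivative theory and set $8\pi G_N=1$.

## 2. The three-dimensional effective action

Let $\Lambda=II_{8,24}$ be the even unimodular lattice of signature $(8,24)$, with bilinear form $(\,,\,)$, and let $V=\Lambda\otimes\mathbb R$. Once the vectors are dualised, the scalars describe an orthogonal splitting $V=V_+\oplus V_-$ into a positive 8-plane and a negative 24-plane [3]. The splitting defines a norm $\|v\|^2=(v_+,\bar v_+)-(v_-,\bar v_-)$ on $V^{\mathbb C}$.

The derivative of a $V$-valued function decomposes as $d=D+P$. The composite connection $D$ preserves $V_\pm$. The scalar current $P$, with components $P^{Ir}$, exchanges them and is antisymmetric for $(\,,\,)$. The bosonic action is

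$$\mathcal S=\frac14\int d^3x\sqrt{-g}\,\big(\mathcal R-P^{Ir}_\mu P^{\mu\,Ir}\big).\tag{2.1}$$

We consider metrics

$$ds^2=-dt^2+e^{2\rho}\,dz\,d\bar z,\qquad z\in X=\mathbb C\setminus S,\tag{2.2}$$

where $S$ is the finite set of cores. The scalars are time independent, non-constant and smooth on $X$, with a monodromy $T_p\in O(\Lambda)$ around each $p\in S\cup\{\infty\}$. Since $-1$ acts trivially on the scalars, the signs of the $T_p$ at the cores can be chosen freely. We regard them as part of the data.

The field equations are [5]

$$D_{\bar z}P_z=0,\qquad P_z^{Ir}P_z^{Ir}=0,\qquad -2\,\partial_z\partial_{\bar z}\rho=|P_z|^2\equiv P_z^{Ir}P_{\bar z}^{Ir},\tag{2.3}$$

and the energy, normalised as in [1], is

$$E=-\int_X\Delta\rho\;d^2x=2\int_X|P_z|^2\,d^2x .\tag{2.4}$$

Near a core we use the coordinate $u=z-p$, and near infinity $u=1/z$. We assume that $\rho=O(\log|u|)$ at these points. For supersymmetric solutions we will find $\rho=\mu_p\log|u|+O(\log|\log|u||)$. The conical deficit at a core and the total mass are then

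$$\delta_p=-2\pi\mu_p,\qquad M=2\pi\mu_\infty .\tag{2.5}$$

For $M>2\pi$ the point $z=\infty$ is at finite distance, so the solitons of interest have $M\le2\pi$.

## 3. The Killing spinor equations

For the metric (2.2), a Killing spinor is a complex chiral spinor $\epsilon$ of $V_+$, of spin one half under rotations of the plane, with

$$\mathcal D\epsilon=0,\qquad P_z^{Ir}\,\Gamma^I\epsilon=0 .\tag{3.1}$$

Here $\mathcal D$ contains the spin connection and $D$. Each solution counts as two real supercharges, and the first equation is locally integrable given the second and (2.3) [5]. We use only these equations from [5], and not the reduction to Toda systems proposed there. Following [7], we require $\epsilon$ to be globally defined.

Let $Z\subset V_+^{\mathbb C}$ be the space of vectors that annihilate $\epsilon$. It is isotropic and is preserved by $D$ and by the monodromies. It contains $P_zV_-$, and so it is non-zero. A chiral spinor in eight dimensions that is annihilated by a non-zero vector is pure. Hence $Z$ has dimension four, and $V_+^{\mathbb C}=W\oplus Z$ with $W=\bar Z$.

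Antisymmetry of $P$ gives $P_zZ=0$, and therefore $P_{\bar z}W=0$. Thus $W$ varies holomorphically in $V^{\mathbb C}$, and its holomorphic sections obey

$$(w,w')=0,\qquad(\partial_zw,w')=0,\qquad (w,\bar w)>0\quad\text{for } w\neq0 .\tag{3.2}$$

These conditions say that $W\oplus V_-^{\mathbb C}\oplus Z$ is a polarised variation of Hodge structure of weight two, with Hodge numbers $(4,24,4)$.

At a given point, choose a holomorphic frame $w_a$ of $W$ which is orthonormal there and has $D_zw_a=0$. Then

$$\partial_z\partial_{\bar z}\log\det(w_a,\bar w_b)=-\sum_a\|P_zw_a\|^2=-|P_z|^2 .\tag{3.3}$$

The square of a pure spinor is a volume form on its annihilator. Hence $\bar\epsilon\otimes\bar\epsilon$ is a parallel section of $K_X^{\pm1}\otimes\det W$, where $K_X$ is the canonical bundle. By (2.3) and (3.3), this bundle is flat only for the upper sign. The section is therefore $\Omega\,dz$, with $\Omega$ a nowhere vanishing holomorphic section of $\det W$ over $X$. Its norm is constant, so we may normalise it such that

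$$e^{2\rho}=\|\Omega\|^2 .\tag{3.4}$$

Conversely, let $W$ be a holomorphic family of four-planes obeying (3.2), with monodromy in $O(\Lambda)$, and let $\Omega$ be such a section. Put $V_+^{\mathbb C}=W\oplus\bar W$ and define $\rho$ by (3.4). Then $D$ preserves the three summands of $W\oplus V_-^{\mathbb C}\oplus Z$, while $P_z$ moves one step to the right and $P_{\bar z}$ one step to the left. The identity $D_{\bar z}P_z=D_zP_{\bar z}$ forces both of its sides to vanish. The other equations in (2.3) follow from the isotropy of $Z$ and from (3.3).

The square root of $\overline{\Omega\,dz}$ is then a Killing spinor, for a suitable choice of fermion periodicities. If it has the wrong chirality, we transform the data by the reflection in a lattice vector of norm 2, which reverses the orientation of $V_+$. We note that such data can be added over an orthogonal decomposition of $\Lambda$, and that the energies then add.

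We now define $n$. Let $U$ be the space of constant vectors that lie in $V_+$ at every point and are fixed by all monodromies. Such a vector is annihilated by both $D$ and $P$, and so are its components along $W$ and $Z$. Hence $U$ has even dimension, and we set

$$\dim U=8-2n,\qquad n=1,2,3,4 .$$

For $n\le3$, the chiral spinors annihilated by $Z\cap U^\perp$ form a space of dimension $2^{3-n}$. The connection acts on all of them as it does on $\epsilon$, so they are all Killing spinors. This gives at least $8,4,2,2$ supercharges for $n=1,2,3,4$. The count is exact when $P_z$ has rank $n$ on $W$, as it will in our examples.

The solutions of [1] use $n$ copies of $II_{2,2}=\mathbb Z^2\otimes\mathbb Z^2$. In each copy $w=(1,\tau)\otimes(1,\tau')$ with $\tau=i\hat f$, and $\tau'$ is either constant or equal to $\tau$.

## 4. The energy of supersymmetric solutions

### 4.1 Behaviour near a core and near infinity

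We use three results from [9] (Lemma 4.5 and Theorems 4.9 and 6.6). Let $T$ be the monodromy around $u=0$.

1. One has $T=T_se^{\mathsf N}$, where $T_s$ has finite order $m$ and commutes with the nilpotent matrix $\mathsf N$.
2. The plane $\psi=\exp(-\mathsf N\log u/2\pi i)\,W$ extends holomorphically over the origin as a function of $\tilde u=u^{1/m}$. For large $y$, the plane $e^{iy\mathsf N}\psi(0)$ is positive and isotropic.
3. In any sector, the norm of a constant vector is bounded by a power of $|\log|u||$.

We write $f\approx g$ if $f/g$ and $g/f$ are bounded by powers of $|\log|u||$. The components of a vector are its products with constant vectors. By the third result, $\|v\|$ is therefore $\approx$ the largest component of $v$.

Since $\psi(e^{2\pi i/m}\tilde u)=T_s\psi(\tilde u)$, averaging over $\mathbb Z_m$ gives a frame of $\psi$ with

$$f_j(e^{2\pi i/m}\tilde u)=e^{2\pi i\beta_j}T_sf_j(\tilde u),\qquad 0\le\beta_j<1 .$$

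The vectors $w_j=u^{-\beta_j}\exp(\mathsf N\log u/2\pi i)f_j$ form a single-valued frame of $W$, and

$$\Big\|\sum_jc_jw_j\Big\|\approx\max_j|c_j|\,|u|^{-\beta_j}.\tag{4.1}$$

By the second result, $T_s$ preserves a positive 8-plane and has the eigenvalues $e^{\pm2\pi i\beta_j}$ on it. We call these the *positive eigenvalues* of $T$. Their multiplicities are the numbers of positive directions of $(v,\bar v)$ in the eigenspaces of $T_s$.

The $2\pi\beta_j$ are thus the angles of the R-symmetry rotation contained in $T$. They all vanish exactly when $T_s$ fixes a positive 8-plane pointwise, as it does for unipotent monodromies and for Weyl reflections. Since $T$ fixes $U$, at most $n$ of them are non-zero. We order them so that $\beta_j=0$ for $j>n$.

### 4.2 Finiteness of the energy

The frames $w_j$ extend $W$ to a holomorphic bundle $\mathcal W$ on the Riemann sphere. By (4.1), any non-zero meromorphic section $\Omega$ of $\det\mathcal W$ satisfies

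$$\|\Omega\|\approx|u|^{\mu_p},\qquad\mu_p=\operatorname{ord}_p\Omega-\sum_j\beta_j(p).\tag{4.2}$$

By (3.3), $\Delta\log\|\Omega\|=-2|P_z|^2\le0$ away from the punctures and from the zeros and poles of $\Omega$. The mean of $\log\|\Omega\|$ over a small circle $|u|=r$ is therefore concave in $\log r$. By (4.2), its slope tends to $\mu_p$ as $r\to0$. Green's theorem now gives $E=2\pi\sum_p\mu_p$, that is,

$$E=2\pi\Big(\deg\mathcal W-\sum_{p\in S\cup\{\infty\}}\sum_{j}\beta_j(p)\Big).\tag{4.3}$$

This proves (A). For the solutions of [1], each varying modulus contributes $1/12$ to the bracket, which reproduces $n\pi/6$ and $2n\pi/6$.

The section in (3.4) is meromorphic because $\rho=O(\log|u|)$. Applying (4.2) to it, we obtain

$$M=E+\sum_{p\in S}\delta_p,\qquad\frac{\delta_p}{2\pi}\equiv\sum_j\beta_j(p),\qquad\frac M{2\pi}\equiv-\sum_j\beta_j(\infty)\pmod 1.\tag{4.4}$$

For $SL(2,\mathbb Z)$ these are the relations of [7].

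We call a core *regular* if $\delta_p=0$ and all $\beta_j(p)=0$. We call it *admissible* if

$$\delta_p\ge2\pi\sum_j\beta_j(p).\tag{4.5}$$

By (4.4), this just says $\delta_p\ge0$ whenever $\sum_j\beta_j(p)<1$, and in particular for $n=1$.

If all $\beta_j$ vanish at the cores, we can take for $\Omega$ a section of $\det\mathcal W$ with no zeros or poles at finite $z$. All cores are then regular.

### 4.3 A lower bound on the mass

The bundle $Z$, with the operator $D_{\bar z}$, is the holomorphic dual of $W$. Let $s$ be a non-zero holomorphic section of $\mathcal W^*$ over the whole sphere. Using $[D_z,D_{\bar z}]=-[P_z,P_{\bar z}]$ and $P_zs=0$, we find

$$\partial_z\partial_{\bar z}\|s\|^2=\|D_zs\|^2+\|P_{\bar z}s\|^2 .\tag{4.6}$$

By the Cauchy–Schwarz inequality, $\log\|s\|$ is subharmonic on $X$. By (4.1), it is bounded above by $O(\log|\log|u||)$ at each puncture. It therefore extends to a subharmonic function on the sphere, and is constant.

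Equation (4.6) then shows that $s$ is a constant vector, so $s\in Z\cap U^{\mathbb C}$. This space has dimension $4-n$. The Riemann–Roch theorem gives $4-\deg\mathcal W\le4-n$, that is, $\deg\mathcal W\ge n$.

Combining this with (4.3), (4.4) and (4.5), we find for admissible cores

$$\frac M{2\pi}\ge\sum_{j=1}^n\alpha_j,\qquad\alpha_j=1-\beta_j(\infty)\in(0,1].\tag{4.7}$$

The positive eigenvalues of $T_\infty$ are the $e^{\pm2\pi i\alpha_j}$, together with $8-2n$ ones. Its characteristic polynomial is $(x-1)^{8-2n}\chi(x)$, where $\chi$ is a product of cyclotomic polynomials $\Phi_N$ of total degree $24+2n$. The problem is now arithmetic.

## 5. Supersymmetric solutions with eight supercharges

### 5.1 The allowed masses

Consider any solution with eight supercharges. Its Killing spinors span a four-dimensional space, which is annihilated by $P_zV_-$. This space must be the full kernel of Clifford multiplication by a null line $Z_1\supset P_zV_-$, and that line is parallel. The orthogonal complement of $Z_1\oplus\bar Z_1$ in $V_+$ is then a constant six-plane.

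The monodromies act by scalars on the chiral spinors of this six-plane, and hence by $\pm1$ on the plane itself. By a choice of signs we thus have $n=1$. By (4.4), $M/2\pi\equiv\alpha_1$ modulo 1. Let $N$ be the denominator of $\alpha_1$. If $N\ge3$, then $\Phi_N$ divides $\chi$, so $\varphi(N)\le26$.

We need the following observation.

**Lemma.** *Let $T\in O(\Lambda)$ have characteristic polynomial $\Phi_NR$, where $N>1$ is not a prime power and $R$ is a product of cyclotomic polynomials other than $\Phi_N$. Call a prime $\ell$ linking if $N/m$ is a positive or negative power of $\ell$ for some factor $\Phi_m$ of $R$. Suppose that, for each linking prime $\ell$, $-1$ is not a power of $\ell$ modulo the prime-to-$\ell$ part of $N$. Then the lattice $K=\Lambda\cap\ker\Phi_N(T)$ has signature $(k_+,k_-)$ with $k_+\equiv k_-$ modulo 8.*

*Proof.* Since $\Lambda$ is unimodular, the group $A=K^*/K$ is $T$-equivariantly isomorphic to the discriminant group of $K^\perp$. It is therefore annihilated by both $\Phi_N(T)$ and $R(T)$. The polynomials $\Phi_N$ and $\Phi_m$ have a common factor modulo $\ell$ only if $N/m$ is a power of $\ell$. Hence only linking primes divide $|A|$.

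As a module over $\mathbb Z[e^{2\pi i/N}]$, the group $A$ is a sum of primary parts $A_{\mathfrak p}$. The discriminant form pairs $A_{\mathfrak p}$ only with $A_{\bar{\mathfrak p}}$. The hypothesis says that $\mathfrak p\ne\bar{\mathfrak p}$ for every prime ideal above a linking prime. Taking one summand from each conjugate pair gives a $T$-invariant subgroup equal to its own orthogonal complement. This subgroup defines a $T$-invariant unimodular overlattice $K'$ of $K$.

Because $\Phi_N(1)=1$, every $x\in K'$ has the form $(1-T)y$ with $y\in K'$. Then $(x,x)=2(y,y)-2(y,Ty)$ is even. Thus $K'$ is even and unimodular, and the claim follows. ∎

We apply this to $T_\infty$. If $\varphi(N)\ge16$, then $\Phi_N$ occurs only once in $\chi$, and $K$ has signature $(2,\varphi(N)-2)$. The value $\varphi(N)=26$ does not occur.

Suppose that $\varphi(N)=24$, so that $N$ is one of $35,39,45,52,56,70,72,78,84,90$. The other factors of the characteristic polynomial have $m\in\{1,2,3,4,6\}$. A linking prime occurs only for $(N,m)=(39,3)$, $(52,4)$ and $(78,6)$. In each of these cases it is $13$, and $13\equiv1$ modulo $m$. The lemma therefore applies, and it contradicts the signature $(2,22)$.

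Suppose next that $N=60$. Linking primes can only be $2$, $3$ and $5$. Their powers modulo $15$, $20$ and $12$ are $\{1,2,4,8\}$, $\{1,3,7,9\}$ and $\{1,5\}$, respectively. None of these sets contains $-1$, so the lemma contradicts the signature $(2,14)$.

This proves the first half of (C). The largest remaining $N$ is 66, so (4.7) gives $M\ge\pi/33$ for $n=1$.

### 5.2 Construction of the solutions

Every $N\ne60$ with $\varphi(N)\le20$ divides one of the fourteen values in the table below. Replacing $z$ by a polynomial of degree $k$ keeps the cores regular and multiplies $E$ by $k$. It is therefore enough to realise $E=2\pi/N$ for these fourteen values.

| $N$ | $m_2+m_3+m_4$ | $q_2,q_3,q_4$ | $N$ | $m_2+m_3+m_4$ | $q_2,q_3,q_4$ |
|---|---|---|---|---|---|
| 66 | $x^3+s+s^{12}$ | 22, 6, 5 | 38 | $x^3+xs^7+s$ | 11, 5, 3 |
| 54 | $x^3+s+s^{10}$ | 18, 4, 5 | 36 | $x^3+s+s^7$ | 12, 1, 5 |
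| 50 | $x^5s+s^5+1$ | 10, 8, 7 | 34 | $x^3+xs^7+s^2$ | 10, 4, 3 |
| 48 | $x^3+s+s^9$ | 16, 3, 5 | 32 | $x^3+xs^2+s^{11}$ | 9, 5, 2 |
| 44 | $x^3+x+s^{11}$ | 13, 5, 4 | 30 | $x^3+s^2+s^7$ | 10, 1, 4 |
| 42 | $x^3+1+s^7$ | 14, 1, 6 | 28 | $x^3+x+s^7$ | 9, 1, 4 |
| 40 | $x^5+s+s^5$ | 8, 5, 7 | 26 | $x^3+xs^5+s$ | 7, 5, 1 |

Put $m_1=y^2$ and $q_1=N/2$. In each case

$$\prod_im_i^{q_i}=(xys)^N,\qquad\sum_iq_i=N,\qquad\gcd(q_i)=1,\tag{5.1}$$

and this generates all multiplicative relations among the $m_i/xys$. Choose integers $k_i$ with $\sum k_iq_i=1$, and consider the surfaces and two-forms

$$Y_z:\ \sum_iz^{k_i}m_i=xys,\qquad\omega_z=\operatorname{Res}\frac{dx\,dy\,ds}{xys-\sum_iz^{k_i}m_i}.\tag{5.2}$$

Rescaling $x,y,s$ turns $Y_z$ into $\sum m_i=z^{-1/N}xys$. The limiting surface $\sum m_i=0$ compactifies to a K3 surface with at most du Val singularities:

- For $N=50$ it is a double plane branched over a smooth sextic.
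- For $N=40$ the sextic is a smooth quintic together with a transverse line.
- In the other cases it is a Weierstrass model with coefficients of degrees at most 8 and 12. These nowhere vanish simultaneously to orders 4 and 6, including at $s=\infty$.

The term $xys$ deforms each model within its class. Outside a finite set $S$, the minimal resolutions of the $Y_z$ thus form a smooth projective family of K3 surfaces, with holomorphic two-form $\omega_z$.

Write $\Lambda=II_{3,19}\oplus II_{5,5}$ and identify the first summand with $H^2(Y_z,\mathbb Z)$. Let $U$ be spanned by an invariant ample class and a fixed positive five-plane in the second summand. Let $W$ be spanned by $\omega_z$ and a constant isotropic three-plane in $U^{\mathbb C}$. Then (3.2) holds, and we take

$$e^{2\rho}=\int_{Y_z}\omega_z\wedge\bar\omega_z .\tag{5.3}$$

It remains to find the exponents $\mu_p$. For small $z$, integrate the three-form in (5.2) over a torus on which all $|z^{k_i}m_i/xys|$ are small. This torus is homologous to a tube over a two-cycle in the smooth part of $Y_z$. Indeed, $\mathbb C^3$ minus finitely many points has no third homology. Expanding the geometric series and using (5.1), we obtain, up to a constant, the period

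$$\varpi(z)=\sum_{r\ge0}\frac{(Nr)!}{\prod_i(q_ir)!}\,z^r .\tag{5.4}$$

Take the lists $\{j/N\}_{1\le j\le N}$ and $\{j/q_i\}_{1\le j\le q_i,\;1\le i\le4}$, and cancel common entries in pairs. Call the remaining entries $a_j$ and $b_j$. The smallest $a_j$ is $1/N$, and three of the $b_j$ equal 1. With $\theta=z\partial_z$ and $C=N^N/\prod q_i^{q_i}$, the period (5.4) is annihilated by

$$\prod_j(\theta+b_j-1)-Cz\prod_j(\theta+a_j).\tag{5.5}$$

No $a_j-b_k$ is an integer, so this operator has irreducible monodromy [12].

A polarised complex variation of Hodge structure over $X$ is a direct sum of subvariations with irreducible monodromy [11, Prop. 1.13]. The line $H^{2,0}(Y_z)$ lies in one summand, so the periods of $\omega_z$ also span an irreducible representation. Both spaces of functions contain $\varpi$. Hence the periods span exactly the solution space of (5.5).

The local exponents of (5.5) are as follows [12].

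- At $z=0$ they are $1-b_j$, and the smallest is 0.
- At $z=1/C$ they are $0,1,2,\dots$, together with $\sum b_j-\sum a_j-1=\frac{N+4}2-\frac{N+1}2-1=\frac12$.
- At $z=\infty$ they are the $a_j$, and the smallest is $1/N$.

All other points are ordinary. By section 4.1, $\|\omega_z\|$ is $\approx$ the largest period. Hence $\mu_p=0$ at every core and $\mu_\infty=1/N$. Only $\beta_1(p)$ can be non-zero, and (4.2) shows that it vanishes at the cores.

All cores are therefore regular, and $M=E=2\pi/N$. This completes the proof of (C), and of (B) for $n=1$.

## 6. Supersymmetric solutions with four or two supercharges

### 6.1 The lower bounds

We minimise the right-hand side of (4.7). We may assume that all $\alpha_j<1/2$, so that their denominators are at least 3.

If a fraction with denominator $N$ occurs $k$ times among the $\alpha_j$, then $\Phi_N^k$ divides $\chi$. We can therefore divide the $\alpha_j$ into groups, each consisting of distinct fractions with a common denominator $N$, and give each group its own factor $\Phi_N$ of $\chi$. The degrees $d=\varphi(N)$ of the groups add up to at most $24+2n$.

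Let $\nu(d)$ be the largest $N$ with $\varphi(N)\le d$:

| $d$ | 2 | 4 | 6 | 8, 10 | 12, 14 | 16, 18 | 20, 22 | 24 to 30 | 32 |
|---|---|---|---|---|---|---|---|---|---|
| $\nu(d)$ | 6 | 12 | 18 | 30 | 42 | 60 | 66 | 90 | 120 |

Consider a group with $r$ members. For even $N$ its numerators are distinct odd numbers, so its sum is at least $r^2/N$. For odd $N$ its sum is at least $r(r+1)/2N$, and $2N\le\nu(d)$. In both cases

$$\sum_{\rm group}\alpha_j\ \ge\ \frac{r^2}{\nu(d)}\ \ge\ \frac4{15}\,\frac{r^2}{d}.\tag{6.1}$$

**The case $n=4$.** Here $\sum r=4$ and $\sum d\le32$. The Cauchy–Schwarz inequality gives $\sum\alpha_j\ge\frac4{15}\cdot\frac{16}{32}=\frac2{15}$.

**The case $n=3$.** Here $\sum d\le30$, and we claim that $\sum\alpha_j\ge\frac{19}{210}$. A single group gives at least $\frac9{90}$.

Next consider a pair of degree $d$ together with a singleton. For $d\le14$, $d\in\{16,18\}$, $d\in\{20,22\}$ and $d\ge24$, the sum is at least

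$$\tfrac4{42},\qquad\tfrac4{60}+\tfrac1{42},\qquad\tfrac4{66}+\tfrac1{30},\qquad\tfrac4{90}+\tfrac1{18},$$

respectively. None of these is smaller than $\frac{19}{210}$.

Finally consider three singletons. If one has $d\le6$, it contributes at least $\frac1{18}$. By (6.1) the other two contribute at least $\frac4{15}\cdot\frac4{28}$, for a total of $\frac{59}{630}>\frac{19}{210}$. Otherwise all degrees are at least 8. Then two of them are at most 10 and the third is at most 14, which gives $\frac2{30}+\frac1{42}=\frac{19}{210}$.

**The case $n=2$.** Here $\sum d\le28$. Suppose that $\alpha_1+\alpha_2<\frac1{21}$. A single group gives at least $\frac3{45}$ for odd $N$, at least $\frac4{84}$ for even $N\le84$, and at least $\frac{1+7}{90}$ for $N=90$. So there must be two singletons, with denominators $N_1\ge N_2$.

Then $N_1>42$ and $N_2>21$. This forces $\varphi(N_2)\ge8$ and $16\le\varphi(N_1)\le20$. If $\varphi(N_1)\ge18$, the sum is at least $\frac1{66}+\frac1{30}>\frac1{21}$. Hence $N_1\in\{48,60\}$. It follows that $N_2>32$ and $\varphi(N_2)\le12$, so $N_2\in\{36,42\}$.

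The characteristic polynomial of $T_\infty$ is then $\Phi_{N_1}\Phi_{N_2}(x-1)^4$. There is no linking prime for $N_1$, and the corresponding lattice $K$ has signature $(2,14)$. This contradicts the lemma.

We have proved the inequalities in (B).

### 6.2 Construction of the solutions

We need two building blocks.

The first is the pencil with $N=42$. It has a fibre of type $II^*$ at $s=\infty$. The components of this fibre and the zero section span a lattice $II_{1,9}$. Their intersection graph has no symmetry, so the monodromy fixes this lattice. The pencil therefore gives a block on the orthogonal complement $II_{2,10}$, with regular cores and $E=\pi/21$.

For the second block we replace the modular group used in [1] by the compact triangle group with orders $(2,3,10)$, which is known to be arithmetic [16]. Let $\zeta=e^{2\pi i/5}$ and $\kappa=1+\zeta+\bar\zeta=\frac{1+\sqrt5}2$. On $\mathbb Z[\zeta]^2$, with basis $e_1,e_2$, take the hermitian form

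$$h=-\begin{pmatrix}2&\kappa\\ \kappa&1\end{pmatrix}.\tag{6.2}$$

Its determinant is the unit $-\kappa^{-1}$. It has signature $(1,1)$, and its Galois conjugate is negative definite. It is preserved by the integral complex reflections

$$R_1x=x+h(x,e_1)\,e_1,\qquad R_2x=x+(1+\zeta^2)\,h(x,e_2)\,e_2 ,\tag{6.3}$$

whose non-trivial eigenvalues are $-1$ and $-\zeta^2=e^{-2\pi i/10}$.

The positive lines in $\mathbb C^2$ form a hyperbolic disc. On it, $R_1$ and $R_2$ act as rotations through $\pi$ and $\pm2\pi/10$ about the points $e_1^\perp$ and $e_2^\perp$. The distance $l$ between these points satisfies $\cosh^2(l/2)=\kappa^2/2$, so that

$$\cosh l=\kappa=\frac{\cos(\pi/3)}{\sin(\pi/10)} .$$

This is the side opposite the angle $\pi/3$ in the triangle with angles $\pi/2$, $\pi/10$ and $\pi/3$. Hence $R_1$ and $R_2$ generate the $(2,3,10)$ triangle group.

The quotient of the disc by this group is a sphere. We place its points of orders $2$, $10$ and $3$ at $z=0$, $1$ and $\infty$. Inverting the quotient map gives a holomorphic family $\lambda(z)$ of positive lines, with monodromies $R_1$ at $z=0$ and $R_2^{\pm1}$ at $z=1$.

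To obtain a unimodular lattice we use $E_8$. The sixth power of its Coxeter element has characteristic polynomial $\Phi_5^2$, and we let $\zeta$ act through it. On $L=E_8\oplus E_8$ define

$$(x,y)_L=\sum_{a,b}(h_{ab}\,x_a,\,y_b)_{E_8}.\tag{6.4}$$

This form is even because $E_8$ is even, and it is unimodular because $\det h$ is a unit. The two four-dimensional eigenspaces of $\kappa$ in $E_8\otimes\mathbb R$ contribute signatures $(4,4)$ and $(0,8)$. Thus $L\cong II_{4,12}$, and $R_1,R_2$ act on it by isometries.

Let $F\subset E_8\otimes\mathbb C$ be the two-dimensional eigenspace with eigenvalue $\zeta$. The space $\mathbb C^2\otimes F$ is totally isotropic in $L\otimes\mathbb C$. On it, $(v,\bar v)_L$ is the product of $h$ and a positive form. Therefore $\lambda(z)\otimes F$ satisfies (3.2).

Each $R_a$ has finite order and fixes $e_a^\perp\otimes F$ pointwise. Hence all $\beta_j$ vanish at the two cores.

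Let $v(z)$ be the coordinate of $\lambda(z)$ in the unit disc. The Gram determinant is $(1-|v|^2)^2$ times the squared modulus of a holomorphic function. The regular metric factor of this block is

$$e^{2\rho_L}=\frac{(1-|v|^2)^2}{|\partial_zv|^2\,|z|\,|z-1|^{9/5}} ,\tag{6.5}$$

which is single-valued, and is finite and non-zero at both cores. The energy density $-\Delta\rho_L=4|\partial_zv|^2/(1-|v|^2)^2$ is the hyperbolic area density. The energy of the block is thus the area of the quotient,

$$E=2\pi\Big(1-\frac12-\frac13-\frac1{10}\Big)=\frac{2\pi}{15}.\tag{6.6}$$

We now add the blocks, keeping the scalars constant on any remaining summand:

| $n$ | decomposition of $II_{8,24}$ | $M=E$ |
|---|---|---|
| 2 | $II_{2,10}\oplus II_{2,10}\oplus II_{4,4}$ | $\frac\pi{21}+\frac\pi{21}=\frac{2\pi}{21}$ |
| 3 | $L\oplus II_{2,10}\oplus II_{2,2}$ | $\frac{2\pi}{15}+\frac\pi{21}=\frac{19\pi}{105}$ |
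| 4 | $L\oplus L$ | $\frac{2\pi}{15}+\frac{2\pi}{15}=\frac{4\pi}{15}$ |

All cores are regular. In each case $P_z$ has rank $n$ on $W$ at a generic point, so the value of $n$ and the number of supercharges are as stated. This completes the proof of (B).

## 7. Eleven-dimensional interpretation

The heterotic string on $T^7$ is dual to M-theory on $K3\times T^4$ [17]. In that frame, the solutions of section 5 vary only the complex structure of the K3 surface. They describe the threefold swept out by the surfaces $Y_z$, with holomorphic three-form $\omega_z\wedge dz$, and (5.3) is the K3 counterpart of the metric of [4].

Twelve of the fourteen pencils, including the lightest one, are elliptic with a section. Their monodromies lie in $O(II_{2,18})$, so they also give five-brane solutions of the heterotic string on $T^2$.

For solutions that lift to seven dimensions, (C) becomes a complete classification. Their monodromies lie in $O(II_{3,19})$. A factor $\Phi_{23}$ or $\Phi_{46}$ would occupy all of this lattice and give it an even number of positive directions, which is impossible. The spectrum of such solutions with eight supercharges, regular cores and $E\le2\pi$ therefore consists of exactly the 432 values in (C).

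## 8. Conclusions

All static supersymmetric solutions on a plane with finitely many cores have finite energy, and the energies found in [1] are special cases of (4.3). For regular or admissible cores, the smallest masses of solutions with eight, four and two supercharges are

$$\frac{\pi}{33},\qquad\frac{2\pi}{21},\qquad\frac{19\pi}{105},$$

and the smallest mass for $n=4$ is $4\pi/15$. Each of these is attained by an explicit solution without conical singularities.

Three questions remain open. We have neither excluded nor constructed regular solutions with eight supercharges and $N=23$ or $46$. For $n\ge2$, our bound does not cover cores that violate (4.5), such as cores with no deficit whose non-zero R-symmetry angles add up to a multiple of $2\pi$. Finally, as for all stringy cosmic strings, the two-derivative description breaks down close to the cores, and we have not studied the corrections there.
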